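\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Isoperimetry for Kolmogorov equations]
{Sharp isoperimetric inequalities for solutions to Kolmogorov equations
with non-gradient drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We add a bounded measurable vector field $v$ to a diffusion operator satisfying
$CD(\theta,\infty)$ with $\theta>0$ and prove that every probability solution of the
resulting stationary Kolmogorov equation satisfies the Gaussian isoperimetric inequality,
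hence also the logarithmic Sobolev inequality. The field need not be a gradient and
need not have any regularity. The isoperimetric constant depends only on $\theta$ and
$\|v\|_\infty$ and is optimal. We also find the optimal constant for drifts with
a given concave modulus of contraction. The Aida--Shigekawa theorem on Lipschitz
perturbations is shown to extend to bounded non-gradient fields when the curvature is
bounded below, and to fail for such fields in general. The bounds are dimension-free
and apply to invariant measures on Wiener space and of stochastic evolution equations.
\end{abstract}

\maketitle

\section{Introduction}

Functional inequalities for invariant measures of symmetric diffusions have been studied
for several decades, and their behavior under perturbations is well understood.
Let $\mu=e^{-W}\,dx$ be a probability measure on $\R^n$ or on a Riemannian manifold and let
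$$
L\varphi=\Delta\varphi-\langle\nabla W,\nabla\varphi\rangle,\qquad
L_v\varphi=L\varphi+\langle v,\nabla\varphi\rangle,
$$
where $v$ is a Borel vector field with $|v|\le M$. We consider probability solutions
of the stationary Kolmogorov equation
\begin{equation}\label{eq}
L_v^*\nu=0
\end{equation}
and two properties that they may have. One is the logarithmic Sobolev inequality
\begin{equation}\label{lsi}
{\rm Ent}_\nu(g^2):=\int g^2\log\frac{g^2}{\|g\|_{L^2(\nu)}^2}\,d\nu
\le C\int|\nabla g|^2\,d\nu .
\end{equation}
The other is the Gaussian isoperimetric inequality $GI(\kappa)$: for all Borel sets $A$
and all $r>0$,
\begin{equation}\label{gi}
\nu(A^r)\ge\Phi\bigl(\Phi^{-1}(\nu(A))+\kappa r\bigr),
\end{equation}
where $A^r$ is the open $r$-neighborhood of $A$ and $\Phi$ is the standard normal
distribution function. It implies (\ref{lsi}) with $C=2/\kappa^2$
(see \cite{BL}, \cite{BM}).

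If $v=\nabla V$, then a multiple of $e^V\cdot\mu$ solves (\ref{eq}).
In this case we have the following results:

$\bullet$ the condition $CD(\theta,\infty)$ with $\theta>0$ implies $GI(\sqrt\theta)$
for $\mu$, which is the L\'evy--Gromov theorem of Bakry and Ledoux \cite{BL};

$\bullet$ by the theorem of Aida and Shigekawa \cite{AS}, inequality (\ref{lsi}) passes
from $\mu$ to $\nu$ if $V$ is Lipschitz, with no assumption on the curvature;

$\bullet$ on $\R^n$ with $D^2W\ge\theta\cdot{\rm I}$, $\theta>0$, the transport maps of
Brigati and Pedrotti \cite{BP} give $GI(\sqrt\theta\,e^{-m^2/2-2m})$ for $\nu$,
where $m=M/\sqrt\theta$.

If $v$ is not a gradient, then $\nu$ is a non-equilibrium steady state and there is
in general no formula for it. Much less is known here:

$\bullet$ for the Ornstein--Uhlenbeck operator on Wiener space a solution exists and is
absolutely continuous with respect to $\mu$ (see \cite{Sh}, \cite{BR}, \cite{Hi});

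$\bullet$ under $CD(\theta,\infty)$ with $\theta>0$, Bogachev, Kosov and Shaposhnikov
\cite{BKS} obtained dimension-free bounds on the tails of $d\nu/d\mu$;

$\bullet$ for drifts that contract large distances, Eberle \cite{Eb} proved dimension-free
exponential contraction in the Kantorovich metric $W_1$;

$\bullet$ for such drifts, Monmarch\'e \cite{Mo} proved a Poincar\'e inequality at high
diffusivity, and Monmarch\'e and Wang \cite{MW} proved (\ref{lsi}) at high diffusivity
and in a perturbative setting where ${\rm div}\,v-\langle v,\nabla W\rangle$ is the sum
of a bounded and a Lipschitz function; see \cite{Mo2}, \cite{Lu} and the references there
for later work.

The proofs of (\ref{lsi}) for non-gradient drifts that we know of require at least a one-sided
bound on the derivative of the drift. This leaves a basic problem: does $\nu$ inherit
(\ref{lsi}) or (\ref{gi}) from $\mu$ with a constant that depends on $v$ only
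through~$M$? To our knowledge, it was open even for the measures on Wiener space
constructed by Shigekawa \cite{Sh} in 1987. The usual tools do not apply, because $L_v$ has
no lower curvature bound and $\log(d\nu/d\mu)$ need not be Lipschitz.

We settle this problem by means of three results:

(i) under $CD(\theta,\infty)$ with $\theta>0$, every solution satisfies $GI(\kappa)$ with
\begin{equation}\label{kappa}
\kappa=\sqrt\theta\,\frac{e^{-m^2/2}}{2\Phi(m)},\qquad m=\frac{M}{\sqrt\theta},
\end{equation}
and this constant is optimal for all $\theta$ and $M$ (Theorem~\ref{main1}); the same
holds in infinite dimensions (Corollary~\ref{inf});

(ii) on $\R^n$, the solution for a measurable drift with a modulus of contraction $\omega$
has a Gaussian isoperimetric constant at least that of the one-dimensional model with
drift $\omega(|x|)\,{\rm sign}\,x$ (Theorem~\ref{main2});

(iii) if $\mu$ satisfies (\ref{lsi}) and the curvature of $L$ has any lower bound, then
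$\nu$ satisfies (\ref{lsi}) with a dimension-free constant (Theorem~\ref{main3});
in contrast to the gradient case, the curvature assumption cannot be dropped
(Example~\ref{circle}).

For $M=0$ assertion (i) is the Bakry--Ledoux theorem, and for gradient fields it improves
the constant quoted above.

Our starting point is the method of \cite{BKS}. There one differentiates
$\int T_t\varphi\,d\nu$ along the \emph{unperturbed} semigroup, bounds the derivative by
a gradient term using the equation, and controls the gradient by a reverse Poincar\'e
inequality. Neither derivatives of $v$ nor the dimension appear.
We apply this method to a nonlinear function of $T_t\varphi$, so that the loss caused by $v$
stays under the integral sign, and we use the isoperimetric form of the reverse inequality.
Doing this for two distant sets at once and applying Ehrhard's inequality, we find that
a concentration function of $\nu$ is subharmonic for a one-dimensional diffusion.
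The maximum principle then turns concentration at large distances into isoperimetry.
For symmetric diffusions with curvature bounded below, an implication of this kind
was proved by E.~Milman \cite{Mi} by geometric methods. Comparison with one-dimensional
models through a modulus of contraction is familiar from the work of Andrews and
Clutterbuck \cite{AC} and from reflection coupling \cite{Eb}.

\section{Isoperimetry of solutions}

We write $\Psi=\Phi^{-1}$, with $\Psi(0)=-\infty$ and $\Psi(1)=+\infty$, and denote by
$\xi$ a standard normal random variable. Let $\gamma_2$ be the standard Gaussian measure
on $\R^2$. We need Ehrhard's inequality \cite{Eh} in the form proved by Borell \cite{B03}:
for open sets $E_1,E_2\subset\R^2$ of positive measure,
\begin{equation}\label{ehr}
\Psi\Bigl(\gamma_2\Bigl(\frac{E_1+E_2}{2}\Bigr)\Bigr)
\ge\frac{\Psi(\gamma_2(E_1))+\Psi(\gamma_2(E_2))}{2}.
\end{equation}
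We also need the shift inequality, which follows from the Neyman--Pearson lemma:
for Borel sets $E$ and $a\in\R^2$,
\begin{equation}\label{shift}
\gamma_2(E+a)\le\Phi\bigl(\Psi(\gamma_2(E))+|a|\bigr).
\end{equation}

Let $\nu$ be a Borel probability measure on a metric space $(X,d)$. For $z>0$, a
\emph{$z$-pair} is a pair of Borel sets $A,B$ of positive $\nu$-measure with
$d(A,B)\ge2z$. Put
$$
\alpha_\nu(z)=\sup\Bigl\{\Phi\Bigl(\frac{\Psi(\nu(A))+\Psi(\nu(B))}{2}\Bigr)\colon
(A,B)\hbox{ is a $z$-pair}\Bigr\},
$$
where $\sup\emptyset=0$. This function is nonincreasing, and $\alpha_\nu\le1/2$ because
$\nu(A)+\nu(B)\le1$. For a continuous function $\omega$ on $[0,\infty)$ let
$$
S(z)=\int_0^z\exp\Bigl(\int_0^y\omega(u)\,du\Bigr)\,dy .
$$
All our theorems will be deduced from the following comparison principle.

\begin{lemma}\label{comp}
Let $\sigma_t>0$ and $\sigma_t^2/t\to2$ as $t\to0$. Suppose that for all $z_0>0$ and
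$w>\omega(z_0)$ there are $\delta\in(0,z_0)$ and $t_0>0$ with the following property.
If $t<t_0$, $|z-z_0|<\delta$ and $(A,B)$ is a $z$-pair, then there exist real Borel
functions $h_A,h_B$ such that
\begin{equation}\label{ha}
\nu(A)\le\int\Phi(h_A)\,d\nu,\qquad \nu(B)\le\int\Phi(h_B)\,d\nu,
\end{equation}
and, for all $x,x'\in X$ and $a\in[-\delta,\delta]$,
\begin{equation}\label{hb}
d(x,x')<2(z-wt+a)\quad\Longrightarrow\quad h_A(x)+h_B(x')\le 2a/\sigma_t .
\end{equation}
Then the following assertions hold.

{\rm(i)} Let $R>0$ and $c_R=(1/2-\alpha_\nu(R-))/S(R)$. Then
$\alpha_\nu\le1/2-c_RS$ on $(0,R]$ and $\nu$ satisfies $GI(\sqrt{2\pi}\,c_R)$.

{\rm(ii)} If $S(\infty)<\infty$ and $\alpha_\nu(R)\to0$ as $R\to\infty$, then
\begin{equation}\label{concl}
\alpha_\nu(z)\le\frac12\Bigl(1-\frac{S(z)}{S(\infty)}\Bigr)\quad\forall\,z>0
\end{equation}
and $\nu$ satisfies $GI\bigl(\sqrt{\pi/2}/S(\infty)\bigr)$.
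\end{lemma}

\begin{proof}
Write $\alpha=\alpha_\nu$ and set $\alpha=1$ on $(-\infty,0]$. We first prove a mean value
inequality. Take $z_0,w,t,z,A,B$ as in the hypothesis and let
$$
E_1=\{(y,u)\colon\Phi(u)<\nu(h_A>y)\},\qquad E_2=\{(y,u)\colon\Phi(u)<\nu(h_B>y)\}.
$$
These sets are open. By Fubini's theorem and (\ref{ha}),
$\gamma_2(E_1)=\int\Phi(h_A)\,d\nu\ge\nu(A)$, and likewise $\gamma_2(E_2)\ge\nu(B)$.
Let $(y,u)\in E_1$, $(y',u')\in E_2$, and suppose that $a=\sigma_t(y+y')/2$ lies in
$[-\delta,\delta]$. The sets $\{h_A>y\}$ and $\{h_B>y'\}$ have positive measure, and by
(\ref{hb}) the distance between them is at least $2(z-wt+a)$. Hence
$\Phi((u+u')/2)\le\alpha(z-wt+a)$. Thus,
$$
\frac{E_1+E_2}{2}\subset\{(y,u)\colon\Phi(u)\le\alpha(z-wt+\sigma_ty)\}
\cup\{(y,u)\colon|\sigma_ty|>\delta\}.
$$
Applying (\ref{ehr}) and taking the supremum over $z$-pairs, we obtain
$$
\alpha(z)\le\E\,\alpha(z-wt+\sigma_t\xi)+\PP(|\sigma_t\xi|>\delta).
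$$
The right-hand side is continuous in $z$. Letting $z$ increase to $z_0$ gives
\begin{equation}\label{mean}
\alpha(z_0-)\le\E\,\alpha(z_0-wt+\sigma_t\xi)+o(t),\qquad t\to0 .
\end{equation}

Next we apply the maximum principle. Fix $\varepsilon>0$ and
$\lambda>\max_{[0,R]}|\omega|$ and put
$$
\beta(z)=\tfrac12-c_RS(z)+\varepsilon(e^{\lambda R}-e^{\lambda z}),\qquad z\in[0,R].
$$
Then $\beta''-\omega\beta'<0$, $\beta(0)>1/2$ and $\beta(R)=\alpha(R-)$.
Extend $\beta$ to a $C^2$ function on $\R$ with compact support. Suppose that
$$
q:=\sup_{0<z\le R}\bigl(\alpha(z-)-\beta(z)\bigr)>0 .
$$
The function $\alpha(z-)$ is upper semicontinuous and at most $1/2$ on $(0,R]$, so the
supremum is attained at some $z_0\in(0,R)$. We have $\alpha\le\beta+q$ on $(0,R)$, and
$z_0-wt+\sigma_t\xi$ lies outside this interval with probability $o(t)$. Therefore
(\ref{mean}) yields
$$
\beta(z_0)\le\E\,\beta(z_0-wt+\sigma_t\xi)+o(t)
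=\beta(z_0)+t\bigl(\beta''(z_0)-w\beta'(z_0)\bigr)+o(t).
$$
This is impossible for $w$ close to $\omega(z_0)$. Hence $q\le0$, and letting
$\varepsilon\to0$ proves that $\alpha\le1/2-c_RS$ on $(0,R]$.

Finally, let $\nu(A)>0$ and $\nu(A^r)<1$, since otherwise (\ref{gi}) is trivial.
Then $A$ and $X\setminus A^r$ form an $r/2$-pair. As $\Psi'\ge\sqrt{2\pi}$,
for $r\le2R$ we get
$$
\Psi(\nu(A^r))-\Psi(\nu(A))\ge-2\Psi(\alpha(r/2))\ge2\sqrt{2\pi}\,c_RS(r/2).
$$
For arbitrary $r$ we apply this bound $j$ times with $r/j$ in place of $r$, using
$(A^r)^{r'}\subset A^{r+r'}$. Since $2jS(r/(2j))\to r$ as $j\to\infty$, this proves~(i).
Assertion (ii) follows by letting $R\to\infty$.
\end{proof}

\subsection{Bounded drifts}\label{sub1}

Let $X$ be a complete connected Riemannian manifold and let $\mu=e^{-W}dx$ be a probability
measure with smooth $W$. We assume $CD(\theta,\infty)$, that is,
${\rm Ric}+D^2W\ge\theta$, where for the moment $\theta$ is any real number.
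The semigroup $T_t=e^{tL}$ is conservative, has a smooth positive kernel and satisfies
$|\nabla T_t\varphi|\le e^{-\theta t}\|\nabla\varphi\|_\infty$ (see \cite{BGL}). Put
$$
\sigma_t^2=\frac{e^{2\theta t}-1}{\theta}\qquad(\sigma_t^2=2t\hbox{ if }\theta=0).
$$
For every Borel set $A$ with $0<\mu(A)<1$ one has the reverse and the local
isoperimetric inequalities (see \cite{BL}, \cite[Section~4]{BGL15}):
\begin{equation}\label{rev}
|\nabla\Psi(T_t1_A)|\le1/\sigma_t,
\end{equation}
\begin{equation}\label{loc}
\Psi(T_t1_{A^r})\ge\Psi(T_t1_A)+e^{\theta t}r/\sigma_t .
\end{equation}

Let $\mathcal A$ be the algebra of smooth functions $\varphi$ such that $\varphi$,
$|\nabla\varphi|$ and $L\varphi$ are bounded. Following \cite{BKS}, we replace the equation
by an inequality and consider Borel probability measures $\nu$ such that
\begin{equation}\label{kol}
\int L\varphi\,d\nu\le M\int|\nabla\varphi|\,d\nu\qquad\forall\,\varphi\in\mathcal A .
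\end{equation}
This holds if $|v|\le M$ and $\int L_v\varphi\,d\nu=0$ for all $\varphi\in\mathcal A$.

\begin{remark}\label{test}
On $\R^n$ it suffices to assume (\ref{kol}) for $\varphi\in C_0^\infty$, so all
distributional solutions of (\ref{eq}) are covered. Indeed, let $\chi_j(x)=\eta(|x|/j)$,
where $\eta$ is smooth and nonincreasing, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$.
From $\langle\nabla W(x),x\rangle\ge\theta|x|^2-|\nabla W(0)|\,|x|$ we get
$L\chi_j\ge-C1_{\{|x|\ge j\}}$ with $C$ independent of $j$. In addition,
$\int L\chi_j\,d\nu\le M\|\eta'\|_\infty/j$. Hence $L\chi_j\to0$ in $L^1(\nu)$, and for
$\varphi\in\mathcal A$ we can pass to the limit in the inequality for $\chi_j\varphi$.
\end{remark}

\begin{theorem}\label{main1}
Assume $CD(\theta,\infty)$ with $\theta>0$, let $\nu$ satisfy {\rm(\ref{kol})}, and let
$m=M/\sqrt\theta$. Then
$$
\alpha_\nu(z)\le\frac{\Phi(m-\sqrt\theta\,z)}{2\Phi(m)}\qquad\forall\,z>0,
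$$
and $\nu$ satisfies $GI(\kappa)$ with $\kappa$ given by {\rm(\ref{kappa})}. In particular,
{\rm(\ref{lsi})} holds with $C=8\theta^{-1}\Phi(m)^2e^{m^2}$.
\end{theorem}

The proof uses two lemmas, in which $\theta$ may have either sign.
The first is our version of the differential inequality of \cite{BKS}. Set
$$
s_t=M\sqrt{t/2}.
$$

\begin{lemma}\label{key}
Let $\nu$ satisfy {\rm(\ref{kol})}. Then for all Borel sets $A$ and all $t>0$
\begin{equation}\label{keyeq}
\nu(A)\le\int\Phi\bigl(\Psi(T_t1_A)+s_t\bigr)\,d\nu .
\end{equation}
Consequently, $\nu\ll\mu$ and the hypothesis of Lemma~{\rm\ref{comp}} holds with
$\omega(z)=M-\theta z$.
\end{lemma}

\begin{proof}
Let $\varphi=\varepsilon+(1-2\varepsilon)\varphi_0$, where $0<\varepsilon<1/2$,
$\varphi_0\in C_0^\infty$ and $0\le\varphi_0\le1$. Put
$$
h_t=\Psi(T_t\varphi),\qquad U_t=\Phi(h_t+s_t),\qquad F(t)=\int U_t\,d\nu .
$$
The gradient bound for $T_t$ and the equality $LT_t\varphi=T_tL\varphi$ show that
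$h_t,U_t\in\mathcal A$, with bounds locally uniform in $t$. So $F$ is continuous on
$[0,\infty)$ and can be differentiated under the integral sign for $t>0$.
By the chain rule,
$$
\partial_th_t=Lh_t-h_t|\nabla h_t|^2,\qquad
\partial_tU_t=LU_t+\Phi'(h_t+s_t)\bigl(s_t|\nabla h_t|^2+s_t'\bigr).
$$
Applying (\ref{kol}) to $-U_t$, we obtain
\begin{align*}
F'(t)&\ge\int\Phi'(h_t+s_t)\bigl(s_t|\nabla h_t|^2-M|\nabla h_t|+s_t'\bigr)\,d\nu\\
&=s_t\int\Phi'(h_t+s_t)\bigl(|\nabla h_t|-(2t)^{-1/2}\bigr)^2\,d\nu\ge0 .
\end{align*}
Thus, $\int\varphi\,d\nu\le F(t)$. For compact $A$ we let $\varphi_0\to1_A$ pointwise and
$\varepsilon\to0$. Since $u\mapsto\Phi(\Psi(u)+s_t)$ is continuous and increasing on
$[0,1]$, this gives (\ref{keyeq}) for compact sets and then, by inner regularity, for Borel
sets. If $\mu(A)=0$, then $T_t1_A=0$ and so $\nu(A)=0$.

Now let $(A,B)$ be a $z$-pair. Then $\mu(A),\mu(B)\in(0,1)$, and the functions
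$h_A=\Psi(T_t1_A)+s_t$ and $h_B=\Psi(T_t1_B)+s_t$ satisfy (\ref{ha}).
Since $B$ does not meet $A^{2z}$, inequality (\ref{loc}) gives
$\Psi(T_t1_A)+\Psi(T_t1_B)\le-2e^{\theta t}z/\sigma_t$. Together with (\ref{rev}) this yields
$$
\sigma_t\bigl(h_A(x)+h_B(x')\bigr)\le d(x,x')-2(e^{\theta t}z-\sigma_ts_t).
$$
We have $e^{\theta t}z-\sigma_ts_t=z-t\omega(z)+O(t^2)$ locally uniformly in $z$.
If $w>\omega(z_0)$, this is at least $z-wt$ for $z$ near $z_0$ and small $t$,
which proves (\ref{hb}).
\end{proof}

The second lemma supplies the boundary condition at large distances. It is an
isoperimetric counterpart of the bound for bounded drifts in \cite[Theorem~2.1]{BKS}.

\begin{lemma}\label{far}
Let $\mu$ satisfy $GI(\kappa_0)$ with $\kappa_0>0$ and let $\nu$ satisfy {\rm(\ref{kol})}.
Then $\nu(A)\le\Phi(\Psi(\mu(A))+M/\kappa_0)$ for all Borel sets $A$, and
\begin{equation}\label{fareq}
\alpha_\nu(z)\le\Phi(M/\kappa_0-\kappa_0z)\qquad\forall\,z>0 .
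\end{equation}
\end{lemma}

\begin{proof}
We may assume that $M>0$. Fix $\varepsilon>0$ and let $D\ge0$ be the least number such that
$$
\nu(A)\le\varepsilon+\Phi\bigl(\Psi(\mu(A))+D\bigr)\quad\hbox{for all Borel sets }A .
$$
It is finite because $\nu\ll\mu$, and sets with $\mu(A)\in\{0,1\}$ impose no restriction
on it. Let $0<\mu(A)<1$, $h=\Psi(T_t1_A)$ and $g(y)=\Psi(\mu(h>y))$.
By (\ref{rev}) the $\sigma_ts_t$-neighborhood of $\{h>y\}$ is contained in $\{h>y-s_t\}$.
Hence $g(y-s_t)\ge g(y)+\kappa_0\sigma_ts_t$. Now (\ref{keyeq}) gives
\begin{align*}
\nu(A)\le\E\,\nu(h>\xi-s_t)&\le\varepsilon+\E\,\Phi\bigl(g(\xi-s_t)+D\bigr)\\
&\le\varepsilon+\E\,\Phi\bigl(g(\xi-2s_t)+D-\kappa_0\sigma_ts_t\bigr).
\end{align*}
The last expectation equals $\gamma_2(E+a)$, where
$$
E=\{(y,u)\colon u<g(y)\},\qquad a=(2s_t,\,D-\kappa_0\sigma_ts_t).
$$
Moreover, $\gamma_2(E)=\int\Phi(h)\,d\mu=\mu(A)$. By (\ref{shift}) and the minimality of $D$
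we have $D\le|a|$, that is,
$$
D\le\frac{2s_t}{\kappa_0\sigma_t}+\frac{\kappa_0\sigma_ts_t}{2}.
$$
Letting $t\to0$ gives $D\le M/\kappa_0$, and letting $\varepsilon\to0$ gives the first claim.
It implies (\ref{fareq}), since $\Psi(\mu(A))+\Psi(\mu(B))\le-2\kappa_0z$ for every $z$-pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By \cite{BL} the measure $\mu$ satisfies $GI(\sqrt\theta)$. Lemmas \ref{key} and \ref{far}
therefore allow us to apply Lemma~\ref{comp}(ii) with $\omega(z)=M-\theta z$.
Both assertions follow from the formula
$$
S(\infty)-S(z)=\int_z^\infty e^{My-\theta y^2/2}\,dy
=\sqrt{2\pi/\theta}\;e^{m^2/2}\,\Phi(m-\sqrt\theta\,z).
$$
\end{proof}

Neither bound in the theorem can be improved.

\begin{example}\label{well}
Let $X=\R$, $W(x)=\theta x^2/2+{\rm const}$ and $v(x)=M\,{\rm sign}\,x$. The solution $\nu$
has the density $e^{M|x|-\theta x^2/2}/(2S(\infty))$. For every $z>0$ the half-lines
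$(-\infty,-z]$ and $[z,\infty)$ give equality in the bound for $\alpha_\nu$.
Taking $A=(-\infty,0]$ and $r\to0$ in (\ref{gi}), we see that $GI(\kappa)$ forces
$\kappa\le\sqrt{\pi/2}/S(\infty)$, which is the value (\ref{kappa}).
\end{example}

\subsection{Drifts with a modulus of contraction}

On $\R^n$ no reference measure is needed. Consider the equation
\begin{equation}\label{eqb}
\int\bigl(\Delta\varphi+\langle b,\nabla\varphi\rangle\bigr)\,d\nu=0
\qquad\forall\,\varphi\in C_0^\infty(\R^n),
\end{equation}
where the drift has a modulus of contraction $\omega$ in the sense of \cite{AC}:
\begin{equation}\label{mod}
\langle b(x)-b(x'),x-x'\rangle\le2|x-x'|\,\omega\bigl(|x-x'|/2\bigr)
\qquad\forall\,x,x'.
\end{equation}
For instance, if $Q$ is any skew-symmetric matrix and $|v|\le M$, then the drift
$x-|x|^2x+Qx+v(x)$ has the modulus $M+z-z^3$ in every dimension.

We use the following facts from \cite[Chapters 1, 2, 4 and 5]{BKRS}. If $b$ is locally bounded
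and $\langle b(x),x\rangle\le C-c|x|^2$ with $c>0$, then (\ref{eqb}) has exactly one
probability solution, and its second moment is at most $(n+C)/c$. Its density is positive,
and its H\"older norm on a ball is bounded in terms of $n$, the ball, and the supremum of
$|b|$ on a larger ball. If $b$ is smooth, this solution is the invariant measure of the
associated diffusion. The transition probabilities then have positive densities and,
by Doob's theorem, converge to it in variation.

\begin{theorem}\label{main2}
Let $\omega$ be continuous on $[0,\infty)$ with $\limsup_{z\to\infty}\omega(z)/z<0$, and let
$b$ be a locally bounded Borel field satisfying {\rm(\ref{mod})}. Then the probability
solution $\nu$ of {\rm(\ref{eqb})} satisfies {\rm(\ref{concl})} and $GI(\kappa_\omega)$, where
$$
\kappa_\omega=\sqrt{\frac\pi2}\,
\biggl(\int_0^\infty\exp\Bigl(\int_0^z\omega(u)\,du\Bigr)dz\biggr)^{-1}.
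$$
If $\omega$ is concave and $\omega(0)\ge0$, both bounds are optimal.
\end{theorem}

\begin{proof}
Choose $M,\theta>0$ with $\omega(z)\le M-\theta z$. Then $S(\infty)<\infty$ and
\begin{equation}\label{lyap}
\langle b(x),x\rangle\le(|b(0)|+2M)|x|-\theta|x|^2 .
\end{equation}

Suppose first that $b$ is smooth. For every continuous path $\zeta$ starting at $0$,
the equation
$$
X_s=x+\int_0^sb(X_u)\,du+\sqrt2\,\zeta_s
$$
has a unique solution $X^x_s(\zeta)$. It is global, since by (\ref{mod}) the derivative of
$|X_s-\sqrt2\,\zeta_s|$ is at most $|b(\sqrt2\,\zeta_s)|+2M$. Let $\PP$ be the Wiener measure
on paths over $[0,t]$ and let $\|k\|^2=\int_0^t|\dot k_s|^2ds$ define the Cameron--Martin
norm. For a $z$-pair $(A,B)$ put
$$
h_A(x)=\Psi\bigl(\PP(X_t^x\in A)\bigr),\qquad h_B(x)=\Psi\bigl(\PP(X_t^x\in B)\bigr).
$$
These functions are finite, and (\ref{ha}) holds with equality by invariance.
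The Gaussian isoperimetric inequality on Wiener space \cite{B75} gives the following
implication for $r\ge0$:
\begin{multline}\label{wien}
|X^x_t(\zeta)-X^{x'}_t(\zeta+k)|<2z\ \hbox{ for all $\zeta$ and all $k$ with }\|k\|\le r\\
\Longrightarrow\quad h_A(x)+h_B(x')\le-r .
\end{multline}
By (\ref{mod}), the function $D_s=|X^x_s(\zeta)-X^{x'}_s(\zeta+k)|/2$ satisfies
\begin{equation}\label{ode}
\dot D_s\le\omega(D_s)+|\dot k_s|/\sqrt2\qquad\hbox{a.e. on }\{D_s>0\}.
\end{equation}
For $x=x'$ this gives $D_t\le M/\theta+\|k\|/(2\sqrt\theta)$. Using (\ref{wien}) and letting
$t\to\infty$, we find that $\alpha_\nu(z)\le\Phi(M/\sqrt\theta-\sqrt\theta\,z)$ for
$z>M/\theta$. So $\alpha_\nu$ vanishes at infinity.

Let us verify (\ref{hb}) with $\sigma_t=\sqrt{2t}$. Given $z_0$ and $w>\omega(z_0)$, choose
$\delta<z_0/5$ such that $\omega\le w$ on $[z_0-4\delta,z_0+4\delta]$. Suppose that
$$
|w|t\le\delta,\quad|z-z_0|<\delta,\quad|a|\le\delta,\quad|x-x'|<2(z-wt+a).
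$$

If $a\le0$, take any $k$ with $\|k\|\le2|a|/\sigma_t$. Then
$\int_0^t|\dot k_u|\,du\le\sqrt2\,|a|$, so the function
$$
G_s=z+a-w(t-s)+\frac1{\sqrt2}\int_0^s|\dot k_u|\,du
$$
stays within $3\delta$ of $z_0$, and $G_t\le z$. We have $D_0<G_0$, and by (\ref{ode}) the
derivative of $D-G$ is nonpositive a.e. on the set where $|D-G|\le\delta$.
Hence $D_t<G_t\le z$, and (\ref{wien}) gives (\ref{hb}).

If $a>0$, we use coupling by change of measure, as in \cite{ATW}. Write $X=X^x(\zeta)$,
put $e(y)=y/\max(|y|,\delta)$, and let $Y$ solve
$$
dY_s=b(Y_s)\,ds+\frac{2a}{t}\,e(X_s-Y_s)\,ds+\sqrt2\,d\zeta_s,\qquad Y_0=x'.
$$
Now $D_s=|X_s-Y_s|/2$ satisfies $\dot D_s\le\omega(D_s)-a/t$ when $D_s\ge\delta$.
The same comparison with $G_s=z+a(1-s/t)-w(t-s)$ shows that $Y$ exists on $[0,t]$ and
$D_t<z$. Thus, $Y_t\in B$ implies $X_t\notin A$.

We have $Y=X^{x'}(\zeta+k)$ with an adapted $k$ such that $\|k\|\le r:=2a/\sigma_t$.
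By Girsanov's theorem, $\zeta+k$ is a Brownian motion under $\mathbb Q=Z\cdot\PP$, where
$Z=\exp(N_t-\langle N\rangle_t/2)$ and $N$ is a continuous martingale with
$\langle N\rangle_t\le r^2$. By time change and optional stopping, $Z$ is dominated in the
convex order by $Z_0=e^{r\xi-r^2/2}$. So for every event $E$ and every $\lambda>0$
$$
\mathbb Q(E)\le\lambda\PP(E)+\E(Z-\lambda)_+\le\lambda\PP(E)+\E(Z_0-\lambda)_+ .
$$
Take $E=\{X_t\notin A\}$ and choose $\lambda$ so that $Z_0>\lambda$ with probability $\PP(E)$.
The right-hand side then equals $\Phi(\Psi(\PP(E))+r)$. Therefore,
$$
\Phi(h_B(x'))=\mathbb Q(Y_t\in B)\le\mathbb Q(E)\le\Phi(-h_A(x)+r),
$$
which is (\ref{hb}). Lemma~\ref{comp}(ii) completes the proof for smooth $b$.

In general, let $b_j$ be the standard mollifications of $b$. They satisfy (\ref{mod}) with
the same $\omega$, are locally uniformly bounded, and converge to $b$ in $L^1_{loc}$.
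By (\ref{lyap}) and the facts recalled above, the corresponding solutions $\nu_j$ are tight,
and a subsequence of their densities converges locally uniformly, hence in $L^1$.
The limit solves (\ref{eqb}), so it is the density of $\nu$. Both inequalities are preserved
under convergence in variation.

Finally, let $\omega$ be concave with $\omega(0)\ge0$, hence subadditive. The drift
$b(x)=\omega(|x|)\,{\rm sign}\,x$ on $\R$ satisfies (\ref{mod}), by concavity when $xx'<0$
and by subadditivity otherwise. The solution has the density $S'(|x|)/(2S(\infty))$,
and half-lines show optimality as in Example~\ref{well}.
\end{proof}

\section{Logarithmic Sobolev inequalities}

We return to the setting of Subsection~\ref{sub1} and allow negative curvature.
The next result is the non-gradient version of the Aida--Shigekawa theorem for
bounded perturbations. No contractivity of the drift is assumed.

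\begin{theorem}\label{main3}
Assume $CD(-K,\infty)$ with $K\ge0$ and let $\mu$ satisfy {\rm(\ref{lsi})} with a constant
$C_0$. Then every probability solution $\nu$ of {\rm(\ref{kol})} satisfies {\rm(\ref{lsi})}
and {\rm(\ref{gi})} with constants depending only on $C_0$, $K$ and $M$.
More precisely, if $\mu$ satisfies $GI(\kappa_0)$, then $\nu$ satisfies $GI(\kappa)$ with
$$
\kappa=\frac1{2R}\exp\Bigl(-MR-\frac{KR^2}2\Bigr),\qquad
R=\frac1{\kappa_0}+\frac M{\kappa_0^2}.
$$
\end{theorem}

\begin{proof}
By \cite[Section~4]{BL}, inequality (\ref{lsi}) and $CD(-K,\infty)$ imply $GI(\kappa_0)$
for $\mu$ with $\kappa_0>0$ depending only on $C_0$ and $K$. So it is enough to prove the
last assertion. By Lemma~\ref{key} we can apply Lemma~\ref{comp}(i) with $\omega(z)=M+Kz$.
Here $S(R)\le R\exp(MR+KR^2/2)$, and (\ref{fareq}) gives $\alpha_\nu(R-)\le\Phi(-1)$.
It remains to note that $\sqrt{2\pi}\,(1/2-\Phi(-1))>1/2$.
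\end{proof}

Without a curvature bound the theorem is false, even for constant fields.

\begin{example}\label{circle}
Let $X=\R/2R\mathbb Z$ with large $R$, and let $W$ be a smooth $2R$-periodic function with
$|W(x)-x^2/2|\le1$ on $[-R,R]$. The standard Gaussian measure conditioned on $[-R,R]$
satisfies (\ref{lsi}) with $C=2$. By the Holley--Stroock lemma (see \cite{BGL}), the
probability measure $\mu$ proportional to $e^{-W}dx$ satisfies it with $C=2e^2$.

Let $v=\varepsilon\in(0,1]$ be constant and let $U(x)=W(x)-\varepsilon x$. The function
$$
\varrho(x)=\int_x^{x+2R}e^{U(y)-U(x)}\,dy
$$
is periodic and $\varrho'+U'\varrho$ is constant. So the probability measure $\nu$
proportional to $\varrho\,dx$ solves (\ref{eq}); this is the classical formula for a tilted
periodic potential. For $x\in[-R,R]$, up to factors bounded above and below by positive
absolute constants, $\varrho(x)$ equals
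$$
e^{-(x-\varepsilon)^2/2}\int_x^Re^{(y-\varepsilon)^2/2}\,dy
+e^{-2\varepsilon R}e^{-(x-\varepsilon)^2/2}\int_{-R}^xe^{(y-\varepsilon)^2/2}\,dy .
$$
Let $x\in J:=[-R,-R+\varepsilon]$ and $a=\varepsilon-x\in[R,R+1]$. The first term lies
between $e^{-a^2/2}\int_0^ae^{u^2/2}du$ and twice this number, so it is of order $1/R$.
The second term is at most $\varepsilon e^{-\varepsilon R+1/2}\le1/R$.
Thus, $\varrho$ is of order $1/R$ on all of $J$. On $[0,1]$ we have
$\varrho\ge c\,e^{(R-2)^2/2}$, whence $\nu(J)\le c^{-1}e^{-(R-2)^2/2}$.
Here and below $c$ denotes positive absolute constants.

Fix a nonzero $g_0\in C_0^\infty(0,1)$ and let $g(x)=g_0((x+R)/\varepsilon)$. Then
$$
c\,\varepsilon^2\int|g'|^2\,d\nu\le\int g^2\,d\nu,\qquad
{\rm Ent}_\nu(g^2)\ge\log\frac1{\nu(J)}\int g^2\,d\nu,
$$
the latter by Jensen's inequality. So the constant in (\ref{lsi}) for $\nu$ is at least
$c\,\varepsilon^2R^2$.

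Now take the countable product of such circles with $\varepsilon_j=2^{-j}$ and
$R_j=4^jR$, and use smooth cylindrical test functions. The product of the measures $\mu_j$
satisfies (\ref{lsi}) by tensorization, and the field $v=(\varepsilon_j)_{j\ge1}$ has norm
less than $1$. The product of the measures $\nu_j$ solves (\ref{eq}) and satisfies
(\ref{lsi}) with no finite constant.
\end{example}

We turn to Ornstein--Uhlenbeck operators in infinite dimensions.
Let $\lambda_i\ge\theta>0$, let $H=l^2\subset\R^\infty$ with closed unit ball $B_H$, and let
$v\colon\R^\infty\to H$ be a Borel field with $|v|_H\le M$. Consider Borel probability
measures $\nu$ on $\R^\infty$ such that
\begin{equation}\label{eqinf}
\int\sum_{i=1}^n\bigl[\partial_i^2\varphi+(v_i-\lambda_ix_i)\partial_i\varphi\bigr]\,d\nu=0
\qquad\forall\,n\ge1,\ \varphi\in C_0^\infty(\R^n).
\end{equation}
For $\lambda_i=1$ this is the equation on Wiener space studied in \cite{Sh}, \cite{BR} and
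\cite{BKS}, written in coordinates. By It\^o's formula, (\ref{eqinf}) also holds for every
invariant measure of the stochastic evolution equation
$$
dX_t=(-\Lambda X_t+v(X_t))\,dt+\sqrt2\,d\zeta_t,
$$
where $\zeta$ is a cylindrical Wiener process and $\Lambda$ is diagonal with eigenvalues
$\lambda_i$. An example is the heat equation on an interval with Dirichlet conditions,
space-time white noise and an arbitrary bounded Borel drift $v\colon L^2\to L^2$.

\begin{corollary}\label{inf}
Let $\nu$ satisfy {\rm(\ref{eqinf})} and let $\kappa$ be given by {\rm(\ref{kappa})}. Then
$$
\nu(A+rB_H)\ge\Phi\bigl(\Psi(\nu(A))+\kappa r\bigr),\qquad
{\rm Ent}_\nu(g^2)\le\frac2{\kappa^2}\int|\nabla g|_H^2\,d\nu
$$
for all Borel sets $A$, all $r>0$ and all cylindrical functions $g$ of class $C_b^\infty$.
\end{corollary}

\begin{proof}
Let $\pi_n$ be the projection onto $\R^n$ and let $\nu_n=\nu\circ\pi_n^{-1}$.
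By (\ref{eqinf}) and Remark~\ref{test}, the measure $\nu_n$ satisfies (\ref{kol}) with
$W(x)=\sum_{i\le n}\lambda_ix_i^2/2+{\rm const}$. Theorem~\ref{main1} gives $GI(\kappa)$ for
$\nu_n$, and hence the second inequality. If $A$ is compact in $\R^\infty$, then so is
$A+rB_H$. This set is therefore the decreasing intersection of the cylinders over its
projections, and these projections contain $(\pi_nA)^r$. Since $\nu_n(\pi_nA)\ge\nu(A)$,
the first inequality follows for compact sets. For Borel $A$ the set $A+rB_H$ is Souslin,
hence measurable, and we conclude by inner regularity.
\end{proof}

\begin{remark}
Our optimality statements concern the isoperimetric constants in Theorems \ref{main1}
and~\ref{main2}. We do not claim that the resulting constant in (\ref{lsi}) is optimal.
Its exponential growth in $m^2$ is unavoidable, as one sees by taking
$g(x)=\max(-1,\min(1,Mx))$ in the Poincar\'e inequality for Example~\ref{well}.
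The theorem of \cite{AS} also covers unbounded gradients with sufficiently high exponential
moments of $|\nabla V|^2$. We do not know whether the logarithmic Sobolev inequality of
Theorem~\ref{main3} extends to non-gradient fields of that class.
\end{remark}

\end{document}
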